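\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\div}{\operatorname{div}}

\title[The Suita Inequality for Harmonic Spinors]{A Monotone Quantity for the Green's Function and the Suita Inequality for Harmonic Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a spin manifold of dimension $n\ge 3$ with non-negative scalar curvature, not necessarily complete. We prove that the power $(n-2)/n$ of the Bergman kernel of the Dirac operator is convex along the superlevel sets of the Green's function. This yields a monotone quantity in every dimension and for arbitrary topology. We deduce a sharp Suita inequality: each spinor at a point extends to a harmonic spinor whose $L^2$ norm is no larger than on the Euclidean ball with the same harmonic radius. This holds at every point when $n=3$, and at points where the curvature vanishes to order $n-3$ in general. We also characterize equality.
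\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel and the Green's function are two basic invariants of a plane domain. Suita \cite{suita} conjectured in 1972 that they satisfy
\[
\pi K(p)\ge c(p)^2,
\]
where $K$ is the Bergman kernel on the diagonal and $c$ is the capacity determined by the constant term of the Green's function at its pole. Ohsawa \cite{ohsawa} recognized this as an $L^2$ extension problem of Ohsawa--Takegoshi type \cite{OT} and proved it up to a constant. The conjecture was settled by B\l ocki \cite{blocki} for plane domains and by Guan and Zhou \cite{GZ} for Riemann surfaces, together with the case of equality. Berndtsson and Lempert \cite{BL} then derived it from a convexity property: by \cite{MaY,berndtsson}, $\log K$ is convex along the level sets of the Green's function.

These results allow subharmonic weights, and in that form they are statements about spinors and curvature. For a metric $e^{2v}|dz|^2$ on a plane domain, a positive harmonic spinor is a holomorphic function $f$ with squared norm $\int |f|^2e^{v}$, and $-v$ is subharmonic exactly when the Gauss curvature is non-negative. One may therefore ask whether Suita's inequality holds for the Dirac operator on manifolds of higher dimension with non-negative scalar curvature. The possibility of real variable versions of the conjecture was brought up by B\l ocki \cite{blocki-talk}. The planar proofs do not carry over. Weighted $L^2$ estimates for Dirac operators have been developed in \cite{JZ,JL}, but Ren and Zhang \cite{RZ} showed that the analogue of H\"ormander's estimate for subharmonic weights fails in $\R^n$ for $n\ge 3$.

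A second question comes from the study of scalar curvature by level sets of harmonic functions. We recall some of the results, all of which concern $3$-manifolds.
\begin{itemize}
\item Stern \cite{stern} combined the Bochner formula with the Gauss--Bonnet theorem on level sets to obtain integral bounds for the scalar curvature.
\item Munteanu and Wang \cite{MW} found a monotonicity formula for $\int_{\{G=s\}}|\grad G|^2$, where $G$ is the Green's function.
\item Agostiniani, Mazzieri, and Oronzio \cite{AMO} found a monotone quantity along the level sets of $G$ which detects the mass, and so reproved the Positive Mass Theorem.
\item Miao \cite{miao} obtained sharp inequalities between the mass, the capacity, and the boundary gradient of the capacitary potential.
\end{itemize}
These arguments rely on the level sets being surfaces, and the last three need a topological hypothesis to keep them connected. It is natural to ask for a monotone quantity along the level sets of $G$ which detects the mass in higher dimensions. Hirsch \cite{hirsch} has proposed a higher dimensional level set method, which depends on solving a system of PDEs.

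In this paper we answer both questions for spin manifolds. Throughout, $(M^n,g)$ is a connected spin manifold without boundary, with $n\ge 3$ and scalar curvature $R\ge 0$. \emph{Completeness is not assumed.} Let $S$ be the spinor bundle, $D$ the Dirac operator, and $\la\cdot,\cdot\ra$ the real part of the Hermitian metric. Let $\omega$ be the volume of the unit ball in $\R^n$, and normalize the $L^2$ product on a set $U$ by
\[
\la \varphi,\psi\ra_U=\frac1\omega\int_U\la\varphi,\psi\ra\,dv,\qquad \|\varphi\|_U^2=\la\varphi,\varphi\ra_U.
\]
Fix a point $p\in M$ and a unit spinor $\sigma\in S_p$, and let $r$ be the distance to $p$.

\begin{definition}
For an open set $U\ni p$, let $A^2(U)$ be the space of square integrable solutions of $D\varphi=0$ on $U$. The Bergman kernel of $U$ at $\sigma$ is
\[
K_U(\sigma)=\sup\{\la\varphi(p),\sigma\ra^2:\ \varphi\in A^2(U),\ \|\varphi\|_U\le 1\}.
\]
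\end{definition}

The Bergman projector of the Dirac operator on a compact manifold with boundary is studied in \cite{GMP}. With our normalization, $K_U(\sigma)=\varrho^{-n}$ at the center of a Euclidean ball of radius $\varrho$.

Assume that $M$ has a minimal positive Green's function $G$ for the Laplacian with pole at $p$, normalized so that $G\sim r^{2-n}$. Set $G(p)=\infty$, and for $s\ge 0$ define
\[
\Omega_s=\{G>s\},\qquad K_s=K_{\Omega_s}(\sigma),\qquad Q(s)=s-K_s^{\frac{n-2}{n}}.
\]
Note that $\Omega_0=M$. The function $Q$ is constant when $M$ is a Euclidean ball centered at $p$.

\begin{theorem}\label{theorem:monotone}
The function $s\mapsto K_s^{(n-2)/n}$ is convex on $[0,\infty)$, and $Q$ is non-decreasing.
\end{theorem}

To identify the limit of $Q$ we assume that, near $p$,
\begin{equation}\label{flat}
|\operatorname{Rm}|=O(r^{n-3}).
\end{equation}
This is no restriction when $n=3$. Under (\ref{flat}) there is a constant $\tau$, the Robin constant, such that
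\[
G=r^{2-n}-\tau+o(1)\quad\text{as } r\to 0.
\]
If $\tau>0$ then $\varrho=\tau^{-1/(n-2)}$ is the harmonic radius of $M$ at $p$. At the center of a Euclidean ball it is the usual radius.

\begin{theorem}[Suita inequality for harmonic spinors]\label{theorem:suita}
Assume (\ref{flat}). Then $\lim_{s\to\infty}Q(s)=-\tau$. If $\tau>0$, then
\begin{equation}\label{suita}
K_M(\sigma)\ge \tau^{\frac n{n-2}}
\end{equation}
for every unit $\sigma\in S_p$, and every $\sigma_0\in S_p$ extends to a harmonic spinor $\varphi$ on $M$ with
\[
\varphi(p)=\sigma_0,\qquad \int_M|\varphi|^2\,dv\le \omega\varrho^n|\sigma_0|^2.
\]
\end{theorem}

In particular, the theorem applies at every point with $\tau>0$ of every orientable $3$-manifold with $R\ge 0$. To our knowledge, Theorems \ref{theorem:monotone} and \ref{theorem:suita} are the first results of this type for the Dirac operator in dimensions $n\ge 3$. For the next two statements we say that $G$ is \emph{proper} if $\Omega_s$ is relatively compact for each $s>0$. This holds if $M$ is the interior of a compact manifold with boundary.

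\begin{theorem}\label{theorem:equality}
Assume (\ref{flat}), and suppose that $\tau>0$ and $G$ is proper. Equality holds in (\ref{suita}) for some unit $\sigma$ if and only if the metric $(G+\tau)^{4/(n-2)}g$ on $M\setminus\{p\}$ has a non-zero parallel spinor.
\end{theorem}

The monotonicity of $Q$ also has a consequence in which spinors do not appear. If $G$ is proper and $s>0$ is a regular value, then
\[
d\mu_s=\frac{|\grad G|\,da}{n(n-2)\omega}
\]
is a probability measure on $\{G=s\}$, namely the harmonic measure of $\Omega_s$ at $p$.

\begin{corollary}\label{corollary:gradient}
Assume (\ref{flat}) and suppose that $G$ is proper. For each regular value $s>0$ with $s+\tau>0$,
\[
(n-2)(s+\tau)^{\frac{n-1}{n-2}}\le\left(\int_{\{G=s\}}|\grad G|^{\frac{2(n-2)}n}\,d\mu_s\right)^{\frac n{2(n-2)}}.
\]
Equality holds at the center of a Euclidean ball.
\end{corollary}

When $n=3$, H\"older's inequality turns this into the weaker bound $4\pi(s+\tau)^2\le\int_{\{G=s\}}|\grad G|^2\,da$. After a conformal blow-up at $p$, the latter is one of the inequalities of Miao \cite{miao}, proved there under a hypothesis on the second homology.

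\subsection{Outline of proof}
Put $F(s)=K_s^{(n-2)/n}$. The main step is the differential inequality
\begin{equation}\label{tangent}
F'(t)\ge\frac{F(t)-F(s)}{t-s}\qquad\text{for all } s \text{ and almost all } t>s.
\end{equation}
In Section \ref{section:identity} we write down the Lichnerowicz formula with two coefficient functions of $G$. In Section \ref{section:ODE} we solve a system of ODEs for these coefficients, so that the formula becomes a sum of squares which vanish on the Euclidean ball. Fixing weights through an ODE is the method of \cite{blocki,GZ} in complex analysis, and fitting coefficients to a model so as to complete a square is used for scalar curvature by Mazurowski and Yao \cite{MY}. For other weighted twistor identities see \cite{JL}.

In Section \ref{section:monotonicity} we prove (\ref{tangent}) by duality. The test spinors have compact support, so critical points of $G$ and the behavior of $M$ at infinity play no role. The use of a thin layer next to a level set is modeled on \cite{GZ,guan}. In Section \ref{section:asymptotics} we compute the behavior of $F$ as $s\to\infty$ and conclude as in \cite{BL}: a convex function with asymptotic slope $1$ lies above its asymptote.

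\subsection{Further Discussion}

\begin{remark}
The number $-2\tau$ is the ADM mass of the blow-up $G^{4/(n-2)}g$ at $p$; compare \cite{LP}. If $M$ is complete then $A^2(M)=0$, since an $L^2$ harmonic spinor is parallel and a complete manifold with a positive Green's function has infinite volume. Thus $Q$ increases from $0$ to half the mass, which recovers the inequality in Witten's theorem \cite{witten} for such blow-ups. The qualitative fact that negative mass forces harmonic spinors to exist is not new. The recent preprint \cite{dirac-capacity} relates negative energy to a Dirac capacity and to singular harmonic spinors, using Witten's formula and the twistor decomposition.
\end{remark}

\begin{remark}
The assumption $R\ge 0$ cannot be dropped. On hyperbolic $3$-space $G=\coth r-1$, so $\tau=1$. In the ball model a harmonic spinor corresponds to a Euclidean harmonic spinor $\varphi_0$, and its squared norm is a multiple of $\int(1-|x|^2)^{-1}|\varphi_0|^2\,dx$. By the mean value inequality this is infinite if $\varphi_0(0)\neq 0$. Hence $K_M=0$.
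\end{remark}

\begin{remark}
Equality in (\ref{suita}) does not force $M$ to be a ball. Let $E\subset\R^3$ be a smooth connected exterior domain, and let $v=C|x|^{-1}+O(|x|^{-2})$ be harmonic on $E$ with $v=1$ on $\bd E$. By the Kelvin transform, $g=v^4g_{\R^3}$ is a smooth scalar flat metric on $M=E\cup\{\infty\}$. For $p=\infty$ one finds $\tau=1/C$ and $G+\tau=1/(Cv)$. So $(G+\tau)^4g$ is Euclidean and Theorem \ref{theorem:equality} applies.
\end{remark}

We do not determine the limit of $Q$ when $n\ge4$ and (\ref{flat}) fails.

\section{A Weighted Lichnerowicz Formula}\label{section:identity}

In Sections \ref{section:identity}--\ref{section:monotonicity}, $S$ may be any Dirac bundle \cite{LM} such that
\[
D^2=\grad^*\grad+\cR,\qquad \cR\ge 0.
\]
For the spinor bundle $\cR=R/4$. Clifford multiplication is skew-adjoint and satisfies $Y\cdot Y\cdot=-|Y|^2$. We use the constants
\[
q=\frac n{n-2},\qquad\theta=\frac{n-1}n.
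\]
Let $z$ be a smooth function with gradient $X$, and let $e_i$ be a local orthonormal frame. To a section $\zeta$ of $S$ we associate a section $y$ and two $S$-valued $1$-forms $P$ and $T$ by
\[
y=X\cdot\zeta,\qquad P_i=\grad_i\zeta+\frac1ne_i\cdot D\zeta,\qquad T_i=\la X,e_i\ra\zeta+\frac1ne_i\cdot y.
\]
Thus $P$ and $T$ are the orthogonal projections of $\grad\zeta$ and $X\otimes\zeta$ to the kernel of Clifford multiplication. Consequently
\begin{equation}\label{algebra}
|\grad\zeta|^2=|P|^2+\frac1n|D\zeta|^2,\qquad |T|^2=\theta|y|^2,\qquad \la\grad_X\zeta,\zeta\ra=\la P,T\ra+\frac1n\la D\zeta,y\ra.
\end{equation}

\begin{proposition}\label{proposition:identity}
Let $a$ and $b$ be locally Lipschitz functions of $z$, and define
\[
V=a\,W+b\,|\zeta|^2X,\qquad W=\sum_i\la\grad_i\zeta+e_i\cdot D\zeta,\zeta\ra e_i.
\]
Then almost everywhere
\begin{equation}\label{identity}
\begin{split}
\div V={}&a|P|^2+(a'+2b)\la P,T\ra-\theta a|D\zeta|^2+\Big(\frac{2b}n-\theta a'\Big)\la D\zeta,y\ra+b'|y|^2\\
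&+a\la\cR\zeta,\zeta\ra+b\,(\lap z)|\zeta|^2.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The Lichnerowicz formula and (\ref{algebra}) give
\begin{gather*}
\div W=|\grad\zeta|^2-|D\zeta|^2+\la\cR\zeta,\zeta\ra=|P|^2-\theta|D\zeta|^2+\la\cR\zeta,\zeta\ra,\\
\la W,X\ra=\la\grad_X\zeta,\zeta\ra-\la D\zeta,y\ra=\la P,T\ra-\theta\la D\zeta,y\ra,\\
\div(|\zeta|^2X)=2\la P,T\ra+\frac2n\la D\zeta,y\ra+(\lap z)|\zeta|^2.
\end{gather*}
Since $|X|^2|\zeta|^2=|y|^2$, the formula follows from the product rule. Note that $X=0$ almost everywhere on each level set of $z$, so the values assigned to $a'$ and $b'$ at a corner do not matter.
\end{proof}

\section{ODE Analysis on the Euclidean Ball}\label{section:ODE}

For $z>1$ set
\[
h=z^q-1,\qquad \mu=\frac q{zh},\qquad \lambda=\frac{h'}h=\mu(1+h).
\]
On the punctured unit ball of $\R^n$, with $z=|x|^{2-n}$, the spinor $\zeta=h(z)\,x\cdot\sigma$ vanishes on the boundary and satisfies $P=\lambda T$ and $D\zeta=\mu y$. We therefore look for coefficients which turn (\ref{identity}) into a combination of $|P-\lambda T|^2$ and $|D\zeta-\mu y|^2$.

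\begin{definition}
With $Z=z^q$, define
\[
a(z)=\frac{Z^{2\theta}}{(Z-1)^2}\int_1^Z2(\xi-1)\xi^{-1-2\theta}\,d\xi,\qquad b(z)=-\frac qz\Big(\frac1h+\theta a\Big).
\]
\end{definition}

\begin{proposition}\label{proposition:ODE}
On $(1,\infty)$ we have $0<a\le1$ and $b<0$, and
\begin{equation}\label{system}
\begin{cases}
a'+2b=-2a\lambda,\\
\frac{2b}n-\theta a'=-2(1-\theta a)\mu,\\
b'=\theta a\lambda^2+(1-\theta a)\mu^2.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Clearly $a>0$ and $b<0$. For $\xi\ge 1$,
\[
\frac d{d\xi}\big[(\xi-1)^2\xi^{-2\theta}\big]=2(\xi-1)\xi^{-1-2\theta}\big(\xi-\theta(\xi-1)\big)\ge2(\xi-1)\xi^{-1-2\theta},
\]
and so $a\le1$. By definition $\frac d{dZ}(ah^2)=(2\theta ah^2+2h)/Z$. Since $dZ/dz=qZ/z$, this reads
\[
a'=2\mu\Big(1-a-\frac{ah}n\Big).
\]
Also $b=-\mu(1+\theta ah)$. Using $\theta+\frac1n=1$, we obtain
\[
a'+2b=-2\mu a(1+h),\qquad \frac{2b}n-\theta a'=-2\mu(1-\theta a),
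\]
which are the first two equations. For the third, use $zh'=q(1+h)$ to compute
\begin{align*}
\frac{z^2}q\,b'&=\frac1h+\frac{q(1+h)}{h^2}+\theta a-\frac{2q\theta}h\Big(1-a-\frac{ah}n\Big)\\
&=\frac q{h^2}+\frac{1+q-2q\theta}h+\theta a\Big(1+\frac{2q}n+\frac{2q}h\Big).
\end{align*}
Now $1+q-2q\theta=0$ and $1+2q/n=q$. Hence $b'=\mu^2\big(1+\theta a(h^2+2h)\big)$, which equals $\theta a\lambda^2+(1-\theta a)\mu^2$.
\end{proof}

Define
\[
E(\zeta)=a|P-\lambda T|^2+(1-\theta a)|D\zeta-\mu y|^2.
\]
This is non-negative because $1-\theta a\ge\frac1n$. Substituting (\ref{system}) into (\ref{identity}) and using $|T|^2=\theta|y|^2$ gives the following.

\begin{corollary}\label{corollary:squares}
Where $z>1$ and $\lap z\le0$, these coefficients satisfy $\div V\ge E(\zeta)-|D\zeta|^2$.
\end{corollary}

\section{Convexity of the Bergman Kernel}\label{section:monotonicity}

In this section $G$ is replaced by any continuous function $u\colon M\to(-\infty,\infty]$ which is smooth and superharmonic where it is finite. For $s<u(p)$ we write
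\[
\Omega_s=\{u>s\},\qquad K_s=K_{\Omega_s}(\sigma),\qquad F(s)=K_s^{1/q}.
\]

\begin{theorem}\label{theorem:convex}
The function $F$ is convex on $(-\infty,u(p))$.
\end{theorem}

By interior elliptic estimates, $A^2(\Omega_s)$ is a Hilbert space on which evaluation at $p$ is continuous. So there is a unique $f_s\in A^2(\Omega_s)$ with
\[
\la\varphi,f_s\ra_{\Omega_s}=\la\varphi(p),\sigma\ra\quad\text{for all }\varphi\in A^2(\Omega_s),
\]
and $K_s=\|f_s\|_{\Omega_s}^2=\la f_s(p),\sigma\ra$. By restriction, $K_s$ is non-decreasing in $s$. For $s<t$ we have
\begin{equation}\label{pairing}
\la f_s,f_t\ra_{\Omega_t}=K_s.
\end{equation}
If $K_t>0$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{restriction}
\|f_s\|_{\Omega_t}^2\ge\frac{K_s^2}{K_t},\qquad \|f_s\|^2_{\Omega_s\setminus\Omega_t}\le K_s-\frac{K_s^2}{K_t}\le K_t-K_s.
\end{equation}

\subsection{The test spinors}
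Fix $s<t<u(p)$ with $\delta=K_t-K_s>0$, and fix $z_0>1$ such that
\begin{equation}\label{z0}
z_0^qK_s\le K_t.
\end{equation}
Define
\[
k=\frac{z_0-1}{t-s},\qquad z=1+k(u-s),\qquad \alpha=a(z_0),\qquad \beta=-b(z_0)>0.
\]
Then $z$ is superharmonic, $\Omega_s=\{z>1\}$, and $\Omega_t=\{z>z_0\}$. Let $\Lambda=\Omega_s\setminus\Omega_t$.

Extend $f_t$ by zero to $\Omega_s$ and put $w=f_t-f_s$. For $\varphi\in A^2(\Omega_s)$, both $\la\varphi,f_t\ra_{\Omega_s}$ and $\la\varphi,f_s\ra_{\Omega_s}$ equal $\la\varphi(p),\sigma\ra$. Thus $w$ is orthogonal to $A^2(\Omega_s)$. By elliptic regularity, $A^2(\Omega_s)$ is the orthogonal complement in $L^2$ of $D(C_c^\infty(\Omega_s))$. Hence we may choose
\begin{equation}\label{approx}
\zeta_j\in C^\infty_c(\Omega_s)\quad\text{with}\quad D\zeta_j\to w\text{ in }L^2(\Omega_s).
\end{equation}
Set
\[
e=\limsup_{j\to\infty}\frac1\omega\int_\Lambda E(\zeta_j)\,dv\ge 0.
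\]

\subsection{A differential inequality for $K$}

\begin{proposition}\label{proposition:main}
Suppose $K$ has a finite derivative $K'(t)$ at $t$. Then $e$ is finite and
\begin{equation}\label{main}
k\le K'(t)\left(\frac{z_0}{qK_t}-\frac e{\beta\delta^2}\right).
\end{equation}
\end{proposition}

\begin{proof}
For small $\eps>0$ let
\[
L=\{z_0<z\le z_0+\eps\}=\Omega_t\setminus\Omega_{t+\eps/k},\qquad \eta=\min\Big\{1,\frac{(z-z_0)_+}\eps\Big\}.
\]
Let $\zeta\in C_c^\infty(\Omega_s)$. Form the vector field $V$ of Proposition \ref{proposition:identity} with the coefficients $a$ and $b$ on $\Lambda$, and with the coefficients $\alpha$ and $b_\eps=-\beta(1-\eta)$ on $\Omega_t$. The coefficients match at $z_0$. On $\{z>z_0+\eps\}$ we have $V=\alpha W$, so points where $z=\infty$ cause no difficulty. Thus $V$ is Lipschitz with compact support.

On $\Lambda$ we use Corollary \ref{corollary:squares}. On $\Omega_t\setminus L$, formula (\ref{identity}) gives $\div V\ge-\theta\alpha|D\zeta|^2$. On $L$ we have $-\beta\le b_\eps\le0$ and $b_\eps'=\beta/\eps$, as well as
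\[
\alpha|P|^2+2b_\eps\la P,T\ra\ge-\frac{\beta^2}\alpha|y|^2,\qquad \frac{2b_\eps}n\la D\zeta,y\ra\ge-|D\zeta|^2-\beta^2|y|^2.
\]
Let $C=\beta^2(1+1/\alpha)$, and assume $C\eps<\beta$. Since $\div V$ has integral zero, we obtain
\begin{equation}\label{estimate}
\frac{\beta-C\eps}\eps\|y\|_L^2+\frac1\omega\int_\Lambda E(\zeta)\,dv\le\|D\zeta\|_\Lambda^2+\theta\alpha\|D\zeta\|_{\Omega_t}^2+\|D\zeta\|_L^2.
\end{equation}
In particular $e$ is finite.

Next, for $c>0$ the section $(\eta-c)_+\zeta$ is Lipschitz with compact support in $\Omega_t$, so its image under $D$ is orthogonal to $f_t$. Letting $c\to0$ shows that $\la D(\eta\zeta),f_t\ra_{\Omega_t}=0$. This says that $\la\eta D\zeta,f_t\ra_{\Omega_t}=-\eps^{-1}\la y,f_t\ra_L$, and so
\[
\la\eta D\zeta,f_t\ra_{\Omega_t}^2\le\frac{\|f_t\|_L^2}\eps\cdot\frac{\|y\|_L^2}\eps.
\]
Combine this with (\ref{estimate}), take $\zeta=\zeta_j$, and let $j\to\infty$ along a subsequence which realizes $e$. The result is
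\begin{equation}\label{before-limit}
(\beta-C\eps)\la\eta w,f_t\ra_{\Omega_t}^2\le\frac{\|f_t\|_L^2}\eps\Big(\|w\|_\Lambda^2+\theta\alpha\|w\|_{\Omega_t}^2+\|w\|_L^2-e\Big),
\end{equation}
where the expression in parentheses is non-negative by (\ref{estimate}).

Now let $\eps\to0$. Then $\|w\|_L\to0$, and $\la\eta w,f_t\ra_{\Omega_t}\to\delta$ by (\ref{pairing}). By (\ref{restriction}) we have $\|f_t\|_L^2\le K_{t+\eps/k}-K_t$. Hence (\ref{before-limit}) yields
\begin{equation}\label{after-limit}
\beta\delta^2\le\frac{K'(t)}k\Big(\|w\|_\Lambda^2+\theta\alpha\|w\|_{\Omega_t}^2-e\Big).
\end{equation}
It remains to estimate the norms of $w$. Put $N=\|f_s\|_{\Omega_t}^2$, so that $\|w\|_\Lambda^2=K_s-N$ and $\|w\|_{\Omega_t}^2=K_t-2K_s+N$. Since $\theta\alpha<1$ and $N\ge K_s^2/K_t$,
\[
\|w\|_\Lambda^2+\theta\alpha\|w\|_{\Omega_t}^2\le\frac{K_s\delta+\theta\alpha\delta^2}{K_t}\le\frac{\delta^2}{K_t}\Big(\frac1{h(z_0)}+\theta\alpha\Big)=\frac{z_0\,\beta\delta^2}{qK_t}.
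\]
The second inequality is (\ref{z0}), written as $K_s\le\delta/h(z_0)$, and the last step is the definition of $b$. Substituting into (\ref{after-limit}) proves (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:convex}]
Fix $s$. Since $K$ is monotone, it is differentiable at almost every $t>s$. Consider such a $t$ with $K_t>K_s$. Dropping $e$ from (\ref{main}) gives
\[
\frac{F'(t)}{F(t)}=\frac{K'(t)}{qK_t}\ge\frac k{z_0}=\frac{1-1/z_0}{t-s}.
\]
If $F(s)>0$ take $z_0=F(t)/F(s)$, and if $F(s)=0$ let $z_0\to\infty$. In both cases we obtain (\ref{tangent}). Where $K_t=K_s$, (\ref{tangent}) holds almost everywhere because $F$ is non-decreasing.

Let $\Theta(t)=(F(t)-F(s))/(t-s)$. Its distributional derivative is the measure $(dF-\Theta\,dt)/(t-s)$. The absolutely continuous part is non-negative by (\ref{tangent}), and the singular part is non-negative because $F$ is non-decreasing. Moreover, $\Theta(t)$ lies between its one-sided limits at each $t$. Hence $\Theta$ is non-decreasing. As $s$ was arbitrary, $F$ is convex.
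\end{proof}

\section{Asymptotic Behavior of $Q$}\label{section:asymptotics}

We return to the spinor bundle and take $u=G$. We use the standard facts that
\[
G=(1+o(1))r^{2-n},\qquad \grad G=(2-n)r^{1-n}(\grad r+o(1))
\]
at $p$, and that the minimal Green's function is bounded outside each neighborhood of $p$. Let $B_\rho$ be the geodesic ball of radius $\rho$ about $p$.

\subsection{Small balls}

\begin{lemma}\label{lemma:balls}
As $\rho\to0$ we have $K_{B_\rho}(\sigma)\le\rho^{-n}(1+O(\rho^2))$. If (\ref{flat}) holds, then
\[
K_{B_\rho}(\sigma)=\rho^{-n}\big(1+O(\rho^{n-1})\big),
\]
and $G-r^{2-n}$ extends continuously to $p$.
\end{lemma}

\begin{proof}
We have $\lap r=(n-1)/r+O(r^l)$, with $l=1$ in general and $l=n-2$ under (\ref{flat}). If $D\varphi=0$ then $|\varphi|^2$ is subharmonic by the Lichnerowicz formula. Hence $m(\rho)=\rho^{1-n}\int_{\bd B_\rho}|\varphi|^2$ satisfies $m'\ge-C\rho^lm$, with $C$ independent of $\varphi$. Integrating twice gives $\|\varphi\|_{B_\rho}^2\ge\rho^n(1-O(\rho^{l+1}))|\varphi(p)|^2$. This proves both upper bounds.

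Assume (\ref{flat}). Extend $\sigma$ by parallel transport along radial geodesics to a unit section $\tilde\sigma$. Then $|\grad\tilde\sigma|=O(r^{n-2})$. Solve $D^2\psi=D\tilde\sigma$ on $B_\rho$ with $\psi=0$ on $\bd B_\rho$. After rescaling to the unit ball, $D^2$ converges smoothly to the Euclidean Laplacian, so the $W^{2,\ell}$ estimate with $\ell>n$ gives
\[
\sup|\grad\psi|\le C\rho\sup|D\tilde\sigma|=O(\rho^{n-1}).
\]
Thus $\tilde\sigma-D\psi$ is harmonic and differs from $\tilde\sigma$ by $O(\rho^{n-1})$. Since $B_\rho$ has volume $\omega\rho^n(1+O(\rho^{n-1}))$, the lower bound follows.

Finally, near $p$ the distribution $\lap(G-r^{2-n})$ is a function of size $O(r^{-1})$, so it lies in $L^\ell$ for all $\ell<n$. Taking $\ell>n/2$ shows that $G-r^{2-n}$ is continuous at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:monotone}]
Convexity is a case of Theorem \ref{theorem:convex}. As $s\to\infty$, the set $\Omega_s$ contains a ball $B_\rho$ with $\rho^{2-n}=(1+o(1))s$. So Lemma \ref{lemma:balls} gives $F(s)\le(1+o(1))s$. All difference quotients of a convex function with this property are at most $1$. Hence $Q(s)=s-F(s)$ is non-decreasing.
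\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:suita}]
Since $G=r^{2-n}-\tau+o(1)$, for large $s$ we have $B_{\rho_-}\subset\Omega_s\subset B_{\rho_+}$ with $\rho_\pm^{2-n}=s+\tau+o(1)$. By Lemma \ref{lemma:balls},
\[
K_{B_\rho}(\sigma)^{1/q}=\rho^{2-n}+O(\rho).
\]
Therefore $F(s)=s+\tau+o(1)$, that is, $Q(s)\to-\tau$. Monotonicity now gives
\begin{equation}\label{F-lower}
F(s)\ge s+\tau\quad\text{for all }s\ge0.
\end{equation}
For $s=0$ this is (\ref{suita}).

For any $\sigma\in S_p$, let $f^\sigma\in A^2(M)$ represent the functional $\varphi\mapsto\la\varphi(p),\sigma\ra$, and set $B\sigma=f^\sigma(p)$. Then $\la B\sigma,\sigma'\ra=\la f^\sigma,f^{\sigma'}\ra_M$, so $B$ is symmetric, and $B\ge\tau^q$ by (\ref{suita}). Given $\sigma_0$, take $\varphi=f^\sigma$ with $\sigma=B^{-1}\sigma_0$. Then $\varphi(p)=\sigma_0$ and
\[
\|\varphi\|_M^2=\la B^{-1}\sigma_0,\sigma_0\ra\le\tau^{-q}|\sigma_0|^2=\varrho^n|\sigma_0|^2.\qedhere
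\]
\end{proof}

\subsection{The gradient of the Green's function}

\begin{proof}[Proof of Corollary \ref{corollary:gradient}]
By (\ref{F-lower}) we have $K_s>0$. Let $f=f_s$ and $\gamma=\frac{n-2}{n-1}$. A harmonic spinor satisfies the refined Kato inequality $|\grad|f||^2\le\theta|\grad f|^2$; see \cite{CGH}. Together with the Lichnerowicz formula, this shows that $|f|^\gamma$ is subharmonic. For $t>s$ close to $s$, the value $t$ is regular, and
\[
K_s^\gamma\le|f(p)|^\gamma\le\int|f|^\gamma\,d\mu_t.
\]
Since $(2-\gamma)/\gamma=q$, H\"older's inequality gives
\begin{equation}\label{holder}
K_s^2\le J(t)\,I(t)^q,\qquad J(t)=\int\frac{|f|^2}{|\grad G|^2}\,d\mu_t,\qquad I(t)=\int|\grad G|^{2/q}\,d\mu_t.
\end{equation}
By the co-area formula, (\ref{restriction}), and the monotonicity of $Q$,
\[
n(n-2)\int_s^{s+\eps}J(t)\,dt=\|f\|^2_{\Omega_s\setminus\Omega_{s+\eps}}\le K_{s+\eps}-K_s\le(F(s)+\eps)^q-F(s)^q.
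\]
Hence $\liminf_{t\downarrow s}J(t)\le(n-2)^{-2}F(s)^{q-1}$. The function $I$ is continuous at $s$, so (\ref{holder}) gives $(n-2)^2F(s)^{q+1}\le I(s)^q$. Taking square roots and using (\ref{F-lower}) proves the inequality. On a Euclidean ball $s+\tau=r^{2-n}$ and $|\grad G|=(n-2)r^{1-n}$, so equality holds.
\end{proof}

\subsection{The case of equality}
For a conformal metric $\hat g=e^{2v}g$, the spin connections are related by
\[
\hat\grad_Y\psi=\grad_Y\psi-\tfrac12Y\cdot\grad v\cdot\psi-\tfrac12Y(v)\psi
\]
under the usual isometric identification of the spinor bundles \cite{BHMMM}. Take $\hat g=(G+\tau)^{4/(n-2)}g$. Then $\psi$ is $\hat g$-parallel if and only if $\chi=(G+\tau)^{-1/(n-2)}\psi$ solves
\begin{equation}\label{parallel}
\grad_Y\chi=\frac1{n-2}\,Y\cdot\grad\log(G+\tau)\cdot\chi\quad\text{for all }Y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:equality}]
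Suppose that $K_M(\sigma)=\tau^q$. Then $Q(0)=-\tau$, so $Q$ is constant and $F(s)=s+\tau$ for all $s\ge0$. Apply Proposition \ref{proposition:main} with $s=0$, any $t>0$, and $z_0=(t+\tau)/\tau$. Then $k=1/\tau$ and $z=(G+\tau)/\tau$, and
\[
K'(t)\,\frac{z_0}{qK_t}=\frac{z_0}{t+\tau}=k.
\]
So (\ref{main}) forces $e=0$.

On $U=\{0<G<t\}$ put $\chi_j=\zeta_j/h(z)$, with $\zeta_j$ as in (\ref{approx}). The product rule gives
\[
P(\zeta_j)-\lambda T(\zeta_j)=h\,P(\chi_j),\qquad D\zeta_j-\mu X\cdot\zeta_j=h\Big(D\chi_j+\frac qzX\cdot\chi_j\Big).
\]
Since $e=0$, both expressions tend to zero in $L^2_{\mathrm{loc}}(U)$. Also $D\zeta_j\to-f_0$ on $U$. It follows that, in $L^2_{\mathrm{loc}}(U)$,
\begin{equation}\label{limits}
\frac qzX\cdot\chi_j\to-f_0,\qquad \grad_Y\chi_j\to-\frac1nY\cdot f_0.
\end{equation}
The first limit shows that $\chi_j$ converges locally in $L^2$ on $U\cap\{X\neq0\}$, which is dense in $U$ by unique continuation. The second limit and the Poincar\'e inequality then show that $\chi_j$ converges in $H^1_{\mathrm{loc}}(U)$. By (\ref{limits}) the limit $\chi$ solves (\ref{parallel}), so it is smooth, and it satisfies $\frac qzX\cdot\chi=-f_0$. This last relation does not involve $t$ and determines $\chi$ on a dense set. Hence the limits for different $t$ define one solution on $M\setminus\{p\}$. It is non-zero because $f_0\ne0$.

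Conversely, suppose that $\hat g$ has a unit parallel spinor, and let $\chi$ be the corresponding solution of (\ref{parallel}). Now write
\[
z=G+\tau,\qquad X=\grad G,\qquad \rho=z^{-\frac1{n-2}},\qquad \varphi=\frac{X\cdot\chi}{(n-2)z}.
\]
Then $|\chi|=\rho$, $|\varphi|=|\grad\rho|$, and $\grad_Y\chi=Y\cdot\varphi$. In particular $D\chi=-n\varphi$ and $D(z^q\chi)=0$. A metric with a non-zero parallel spinor is Ricci flat, and $z$ is harmonic, so $R=0$. Therefore
\[
-nD\varphi=D^2\chi=\grad^*\grad\chi=-D\varphi,
\]
and so $D\varphi=0$. Since $|\varphi|=|\grad\rho|\to1$ at $p$, the singularity is removable and $\sigma=\varphi(p)$ is a unit spinor.

Let $s>0$ be a regular value of $G$, and set $\zeta=(z^q-(s+\tau)^q)\chi$. Then $\zeta=0$ on $\bd\Omega_s$ and $D\zeta=n(s+\tau)^q\varphi$. Let $\psi$ be any harmonic spinor on $M$. Integrate $\la D\zeta,\psi\ra$ by parts over $\{s<G<t\}$ for large $t$. Using $|X|^2=(n-2)^2z^{q+1}|\grad\rho|^2$, we find
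\[
n(s+\tau)^q\int_{\{s<G<t\}}\la\varphi,\psi\ra\,dv=\int_{\{G=t\}}\frac{\la X\cdot\zeta,\psi\ra}{|X|}\,da=n\omega\left(1-\frac{(s+\tau)^q}{(t+\tau)^q}\right)\int\frac{\la\varphi,\psi\ra}{|\grad\rho|^2}\,d\mu_t.
\]
Letting $t\to\infty$ gives
\[
(s+\tau)^q\la\varphi,\psi\ra_{\Omega_s}=\la\sigma,\psi(p)\ra.
\]
The choice $\psi=\varphi$ shows that $\|\varphi\|^2_{\Omega_s}=(s+\tau)^{-q}$. Hence every $\psi\in A^2(M)$ satisfies $\la\sigma,\psi(p)\ra^2\le(s+\tau)^q\|\psi\|_M^2$. Letting $s\to0$ through regular values gives $K_M(\sigma)\le\tau^q$, so equality holds in (\ref{suita}).
\end{proof}

\end{document}
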